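# Pointwise convergence of ergodic averages with arbitrary multiplicative weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Teräväinen conjectured that polynomial multiple ergodic averages converge almost everywhere when weighted by any 1-bounded multiplicative function with convergent means. We prove that this conjecture is equivalent to its unweighted case, the Furstenberg–Bergelson–Leibman conjecture. The equivalence holds for each action of a nilpotent group separately, and it needs no rate of cancellation for the weight. For a single transformation, one exceptional null set serves all weights. We deduce the weighted conjecture for arithmetic progressions of every length in mixing systems and in ergodic distal systems. We do not prove the unweighted conjecture.

## 1. Introduction

Let $G$ be a nilpotent group of invertible measure-preserving maps of a standard probability space $(X,\nu)$. A *polynomial sequence* in $G$ has the form $\gamma(n)=T_1^{p_1(n)}\cdots T_r^{p_r(n)}$, with $T_j\in G$ and $p_j$ integer-valued polynomials. Given polynomial sequences $\gamma_1,\dots,\gamma_k$ and $f_1,\dots,f_k\in L^\infty(X)$, put
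$$H_x(n)=f_1(\gamma_1(n)x)\cdots f_k(\gamma_k(n)x). \tag{1.1}$$
Walsh [22] proved that the averages $\frac1N\sum_{n\le N}H_x(n)$ converge in $L^2(X)$. The Furstenberg–Bergelson–Leibman conjecture [2] asserts that they converge almost everywhere. Known cases include one polynomial iterate [3], two linear iterates [4], commuting transformations with polynomials of distinct degrees [18], and the iterates $n,2n,\dots,kn$ in distal [16] and mixing [20] systems.

We study the weighted averages
$$\frac1N\sum_{n\le N}g(n)H_x(n), \tag{1.2}$$
where $g$ lies in the set $\mathcal M$ of multiplicative functions with $|g|\le1$. We say that $g$ has *convergent means* if $\lim_N\frac1N\sum_{n\le N}g(an+b)$ exists for all $a\ge1$, $b\ge0$. It is *aperiodic* if all these limits vanish. Extending a problem of Frantzikinakis [12, Problem 12], Teräväinen [21] made the following conjecture.

**Conjecture 1.1.** *Let $\gamma_i(n)=T^{P_i(n)}$ with $P_i\in\mathbb Z[y]$. If $g\in\mathcal M$ has convergent means, then the averages (1.2) converge almost everywhere.*

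Frantzikinakis and Host [15] proved norm convergence, and pointwise convergence for one linear iterate. Teräväinen [21] treated the Möbius function. For polynomials of distinct degrees, he also treated all weights satisfying a Siegel–Walfisz condition. His method needs cancellation by powers of $\log N$. Fornal and Krause [11] treated two linear iterates with a class of weights that includes the von Mangoldt and divisor functions.

The cancellation in an aperiodic function can be arbitrarily slow. This is a real obstacle for general bounded weights: Brokering Pinilla and Krause [6] constructed one for which all Gowers norms tend to zero, yet pointwise convergence fails for a single linear iterate. Our first theorem shows that multiplicative weights cannot destroy pointwise convergence in this way.

Call a set $\mathcal C$ of polynomial sequences *affine invariant* if $\gamma\in\mathcal C$ implies $\gamma(a\,\cdot+b)\in\mathcal C$ for all $a\ge1$, $b\ge0$. Call it *good for $X$* if the unweighted averages of (1.1) converge almost everywhere for all $k$, all $\gamma_i\in\mathcal C$ and all $f_i\in L^\infty(X)$.

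**Theorem 1.2.** *Let $\mathcal C$ be affine invariant and good for $X$. Let $\gamma_1,\dots,\gamma_k\in\mathcal C$ and $f_1,\dots,f_k\in L^\infty(X)$, and let $g\in\mathcal M$ have convergent means. Then the averages (1.2) converge almost everywhere. If $g$ is aperiodic, the limit is $0$.*

Since $g=1$ is allowed, Conjecture 1.1 is equivalent to the Furstenberg–Bergelson–Leibman conjecture for one transformation. The same holds for the commuting and nilpotent versions of the two conjectures, and within each class of bounded degree. To treat $k$ functions with a weight, the proof uses unweighted averages of at most $2k$ functions.

### 1.1. One exceptional set for all weights

The null set in Theorem 1.2 may depend on $g$. For a single transformation we remove this dependence.

**Theorem 1.3.** *Let $\mathcal C$ be an affine invariant set of sequences $T^{P(n)}$, $P\in\mathbb Z[y]$, that is good for $X$. Let $\gamma_i\in\mathcal C$ and $f_i\in L^\infty(X)$. Then for almost every $x$ and every $\varepsilon>0$ there is a periodic sequence $R$ such that*
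$$\limsup_{N\to\infty}\ \sup_{g\in\mathcal M}\Big|\frac1N\sum_{n\le N}g(n)\big(H_x(n)-R(n)\big)\Big|\le\varepsilon. \tag{1.3}$$
*In particular, outside a single null set, (1.2) converges for every $g\in\mathcal M$ with convergent means.*

### 1.2. Unconditional results

Combining Theorem 1.3 with [16] and [20] gives the following.

**Theorem 1.4.** *Let $(X,\nu,T)$ be mixing, or ergodic and measure-distal. Let $a_1,\dots,a_k$ be distinct positive integers, and let $f_i\in L^{q_i}(X)$ with $\sum_i1/q_i\le1$. Then for almost every $x$ the limit*
$$\lim_{N\to\infty}\frac1N\sum_{n\le N}g(n)f_1(T^{a_1n}x)\cdots f_k(T^{a_kn}x)$$
*exists for every $g\in\mathcal M$ with convergent means. In the mixing case, for almost every $x$,*
$$\lim_{N\to\infty}\ \sup_{g\in\mathcal M}\Big|\frac1N\sum_{n\le N}g(n)\Big(\prod_{i=1}^kf_i(T^{a_in}x)-\prod_{i=1}^k\int f_i\,d\nu\Big)\Big|=0. \tag{1.4}$$

### 1.3. What remains open

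Theorems 1.2 and 1.3 are transference results. They remove the weight from Conjecture 1.1, but they fall short of proving it for arbitrary systems, and they give no new unweighted case. The method does not cover unbounded weights such as the von Mangoldt function.

## 2. Proof ideas

The main case of Theorem 1.2 is that of aperiodic $g$. Norm convergence to $0$ then comes with no rate, so the Borel–Cantelli argument of [21] is unavailable.

We use instead the factorisation behind Daboussi's elementary proof of the prime number theorem [9]. Fix $w$ and write $n=mr$, where all prime factors of $m$ are at most $w$ and all those of $r$ exceed $w$. The triangle inequality removes $g(r)$ and leaves the sums
$$\sum_{m\le y}g(m)H_x(mr),$$
with $y$ essentially bounded as $N\to\infty$. The mean square of such a sum over $r$ is a finite combination of unweighted averages, so it converges almost everywhere.

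We may therefore move the limit in $N$ outside the integral over $X$. What remains is a norm estimate in the variable $m$ that is uniform in the dilation $r$. It is proved in Sections 4 and 5, and any rate of decay suffices. No structure theory for nilpotent actions is used.

For Theorem 1.3 we split the functions along a Host–Kra factor. The uniform part is handled by the orthogonality criterion of Kátai [17] and Bourgain–Sarnak–Ziegler [5]. The structured part is handled by the structure theorem for multiplicative functions [14].

## 3. Notation and preliminaries

We write $[N]=\{1,\dots,N\}$ and $\mathbb E$ for a normalised average. The letters $p,q$ denote primes, and $*$ is Dirichlet convolution. The norms $U^s[N]$ are the usual Gowers norms, as in [21, Section 3].

For $\theta$ supported on $[N]$, put $\Delta_h\theta(n)=\theta(n)\overline{\theta(n+h)}$. The definition of the norms and Hölder's inequality give
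$$\frac1N\sum_{1\le h\le N}\|\Delta_h\theta\|_{U^s[N]}\ll_s\|\theta\|_{U^{s+1}[N]}^2. \tag{3.1}$$

### 3.1. Multiplicative functions

We use three known results.

**(M1)** [14] If $g\in\mathcal M$ is aperiodic, then $\|g\|_{U^s[N]}\to0$ for every $s$.

**(M2)** [14] Given $s\ge2$ and $\delta>0$, there are $Q,K\in\mathbb N$ with the following property. For all large $N$, every $g\in\mathcal M$ splits on $[N]$ as $g_{\rm st}+g_{\rm un}$, where
$$|g_{\rm st}|\le1,\qquad |g_{\rm st}(n+Q)-g_{\rm st}(n)|\le K/N,\qquad \|g_{\rm un}\|_{U^s[N]}\le\delta.$$

**(M3)** [10], in the form given in [1]. If $g\in\mathcal M$ has convergent means and is not aperiodic, then for every $\varepsilon>0$ there is a periodic $R$ with $\limsup_N\mathbb E_{n\le N}|g(n)-R(n)|\le\varepsilon$.

### 3.2. Host–Kra factors and nilsequences

Let $\mathcal Z_s$ denote the Host–Kra factors of $(X,\nu,T)$. We allow uniform limits in the definition of a nilsequence.

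**(E1)** [13, 19] For all $k,d$ there is $s$ with the following property. Let $P_1,\dots,P_k$ be nonconstant integer polynomials of degree at most $d$ with nonconstant differences. If the $f_i$ are bounded and $\mathbb E(f_i|\mathcal Z_s)=0$ for some $i$, then $\mathbb E_{n\le N}\prod_if_i\circ T^{P_i(n)}\to0$ in $L^2(X)$.

**(E2)** [7, Proposition 3.1] Every 1-bounded $\mathcal Z_s$-measurable function is an $L^1$ limit of 1-bounded functions $f$ for which $n\mapsto f(T^nx)$ is an $s$-step nilsequence for almost every $x$.

**(E3)** Nilsequences are closed under products and under substitution of integer polynomials, and they have convergent means (see [7] and its references). An $s$-step nilsequence $\phi$ obstructs uniformity [8, Section 11]: for each $\varepsilon>0$ there is $\delta>0$ such that, for large $N$,
$$|\theta|\le2,\quad\|\theta\|_{U^{s+1}[N]}\le\delta\quad\Longrightarrow\quad|\mathbb E_{n\le N}\theta(n)\phi(n)|\le\varepsilon.$$

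### 3.3. Walsh's complexity

Here and in Section 4 we regard elements of $G$ as composition operators on $L^2(X)$. For sequences $\gamma,\gamma'$ and $h\in\mathbb N$, put
$$\langle\gamma|\gamma'\rangle_h(n)=\gamma(n)\gamma(n+h)^{-1}\gamma'(n+h).$$
The *$h$-reduction* of $\Gamma=(\gamma_1,\dots,\gamma_k)$ is
$$\Gamma_h^*=\big(\gamma_1,\dots,\gamma_{k-1},\langle\gamma_k|1\rangle_h,\langle\gamma_k|\gamma_1\rangle_h,\dots,\langle\gamma_k|\gamma_{k-1}\rangle_h\big).$$

Two tuples are *equivalent* if they contain the same set of sequences. A tuple has complexity $0$ if it is equivalent to $(1)$. It has complexity at most $c+1$ if it is equivalent to a tuple all of whose reductions have complexity at most $c$. Walsh [22, Section 4] proved that every finite tuple of polynomial sequences in a nilpotent group has finite complexity.

The $h$-reduction of $\Gamma(r\,\cdot)$ is $\Gamma^*_{rh}(r\,\cdot)$. By induction, dilating by $r\in\mathbb N$ therefore does not increase the complexity.

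## 4. A polynomial generalised von Neumann theorem

Estimates of the following kind are well known; compare [15] and [21, Theorem 4.2]. We include a proof because uniformity under dilation is essential here.

**Proposition 4.1.** *Let $(\gamma_1,\dots,\gamma_k)$ have complexity at most $c$. For 1-bounded functions $f_0,\dots,f_k$ on $X$ and $\theta$ on $[M]$,*
$$\Big|\mathbb E_{m\le M}\theta(m)\int f_0\prod_{i=1}^k\gamma_i(m)f_i\,d\nu\Big|\ll_c\|\theta\|_{U^{c+1}[M]}+M^{-2^{-c}}.$$

*Proof.* Let $\Lambda$ be the expression inside the absolute value, and extend $\theta$ by zero. If $c=0$, the integral does not depend on $m$, so the claim holds.

Suppose $c\ge1$. By merging functions and inserting the constant function $1$, we may pass to an equivalent tuple whose reductions have complexity at most $c-1$. Set
$$F_m=f_0\prod_{1\le i<k}\gamma_i(m)f_i.$$
By invariance of $\nu$ and the Cauchy–Schwarz inequality,
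$$|\Lambda|^2\le\big\|\mathbb E_{m\le M}\theta(m)\gamma_k(m)^{-1}F_m\big\|_2^2\le\frac1M+\frac2M\sum_{h=1}^M|\Lambda_h|,$$
where
$$\Lambda_h=\mathbb E_{m\le M}\Delta_h\theta(m)\int F_m\cdot\gamma_k(m)\gamma_k(m+h)^{-1}\overline{F_{m+h}}\,d\nu.$$

This has the same form as $\Lambda$, with weight $\Delta_h\theta$ and tuple $\Gamma_h^*$. The induction hypothesis and (3.1) give
$$|\Lambda|^2\ll_c\|\theta\|^2_{U^{c+1}[M]}+M^{-2^{1-c}}.\qquad\square$$

**Corollary 4.2.** *Let $H$ be as in (1.1), with $|f_i|\le1$, and let $g\in\mathcal M$ be aperiodic. Then, as $y\to\infty$,*
$$B(y):=\sup_{r\ge1}\Big\|\sum_{m\le y}g(m)H_x(mr)\Big\|_{L^2(X)}=o(y).$$

*Proof.* All dilates of $(\gamma_1,\dots,\gamma_k)$ have complexity at most some fixed $c$. Apply Proposition 4.1 to the dilate by $r$, with $M=\lfloor y\rfloor$, $\theta=g$ and
$$f_0(x)=\overline{\mathbb E_{m\le M}g(m)H_x(mr)}.$$
The resulting bound does not depend on $r$, and it tends to zero by (M1). $\square$

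## 5. Multiplicative functions on friable integers

Keep the assumptions of Corollary 4.2. For $w\ge3$, let $W=\prod_{p\le w}p$, and let $\mathcal S_w$ be the set of positive integers with no prime factor exceeding $w$. Define
$$D_x(y,r)=\sum_{\substack{m\le y\\ m\in\mathcal S_w}}g(m)H_x(mr),\qquad B_w(y)=\sup_{r\ge1}\|D_x(y,r)\|_{L^2(X)}.$$

**Proposition 5.1.** *We have*
$$\lim_{w\to\infty}\frac1{\log w}\int_1^\infty B_w(y)\frac{dy}{y^2}=0.$$

*Proof.* Fix $u\ge1$ and put $Y=w^u$.

**Step 1: The range $y>Y$.** By Mertens' estimates,
$$\sum_{m\in\mathcal S_w}\frac{\log m}m=\prod_{p\le w}\Big(1-\frac1p\Big)^{-1}\sum_{p\le w}\frac{\log p}{p-1}\ll(\log w)^2.$$
The trivial bound $B_w(y)\le|\mathcal S_w\cap[1,y]|$ therefore gives
$$\int_Y^\infty B_w(y)\frac{dy}{y^2}\le\sum_{m\in\mathcal S_w}\frac1{\max(m,Y)}\ll1+\frac{\log w}u. \tag{5.1}$$

**Step 2: The range $y\le Y$.** Let $g'(n)=g(n)1_{(n,W)=1}$, and let $\widetilde g$ be the Dirichlet inverse of $g'$. Multiplicativity gives $g=(g1_{\mathcal S_w})*g'$, and hence
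$$g1_{\mathcal S_w}=g*\widetilde g. \tag{5.2}$$

The function $\widetilde g$ is multiplicative and is supported on integers coprime to $W$. The recursion
$$\widetilde g(p^j)=-\sum_{i=1}^jg'(p^i)\widetilde g(p^{j-i})$$
shows that $|\widetilde g(p^j)|\le2^{j-1}$ for $j\ge1$. Thus
$$\sum_{d\le Y}\frac{|\widetilde g(d)|}d\le\prod_{w<p\le Y}\Big(1+\frac1{p-2}\Big)\ll u.$$

Since $B$ is a supremum over all dilations, (5.2) gives $B_w(y)\le\sum_{d\le y}|\widetilde g(d)|B(y/d)$. Substituting $y=dz$ and using Corollary 4.2, we obtain
$$\int_1^YB_w(y)\frac{dy}{y^2}\ll u\int_1^{w^u}B(z)\frac{dz}{z^2}=o(\log w) \tag{5.3}$$
as $w\to\infty$ with $u$ fixed.

By (5.1) and (5.3), the upper limit of the quantity in the statement is $O(1/u)$. Let $u\to\infty$. $\square$

## 6. Lemmas for the main proofs

### 6.1. Daboussi's factorisation

**Lemma 6.1.** *Fix $w$ and $x$, and suppose that $|H_x|\le1$. Suppose also that the limit*
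$$V_x(y)=\lim_{R\to\infty}\ \mathbb E_{r\le R,\ (r,W)=1}|D_x(y,r)|^2$$
*exists for every $y\ge1$. Then*
$$\limsup_{N\to\infty}|\mathbb E_{n\le N}g(n)H_x(n)|\le\frac{\varphi(W)}W\int_1^\infty V_x(y)^{1/2}\frac{dy}{y^2}.$$

*Proof.* Each $n$ factors uniquely as $mr$ with $m\in\mathcal S_w$ and $(r,W)=1$, and then $g(n)=g(m)g(r)$. Hence
$$|\mathbb E_{n\le N}g(n)H_x(n)|\le\frac1N\sum_{\substack{r\le N\\ (r,W)=1}}|D_x(N/r,r)|. \tag{6.1}$$

Fix $M\in\mathbb N$. For $N/(M+1)<r\le N/M$ we have $D_x(N/r,r)=D_x(M,r)$. The number of such $r$ coprime to $W$ is asymptotic to
$$\frac{\varphi(W)}W\cdot\frac N{M(M+1)}.$$
Subtracting two initial sums shows that the mean of $|D_x(M,r)|^2$ over these $r$ tends to $V_x(M)$. By Cauchy–Schwarz, their contribution to (6.1) has upper limit at most
$$\frac{\varphi(W)}W\cdot\frac{V_x(M)^{1/2}}{M(M+1)}=\frac{\varphi(W)}W\int_M^{M+1}V_x(y)^{1/2}\frac{dy}{y^2}.$$

Apply this for every $M<M_0$. The remaining terms have $r\le N/M_0$, and for every $N$ they contribute at most
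$$\sum_{m\in\mathcal S_w}\min(1/m,1/M_0).$$
This tends to $0$ as $M_0\to\infty$, because $\sum_{m\in\mathcal S_w}1/m<\infty$. $\square$

### 6.2. A uniform orthogonality criterion

The next lemma is Kátai's criterion [17], with its uniformity in $g$ made explicit.

**Lemma 6.2.** *Let $a$ be a bounded sequence such that $\mathbb E_{n\le N}a(pn)\overline{a(qn)}\to0$ for all distinct primes $p,q>p_0$. Then*
$$\sup_{g\in\mathcal M}|\mathbb E_{n\le N}g(n)a(n)|\to0.$$

*Proof.* Assume $|a|\le1$. Let $p_1<\dots<p_J$ be the first $J$ primes above $p_0$, with $J$ so large that $L=\sum_j1/p_j\ge1$.

We apply the Turán–Kubilius inequality and use $g(pm)=g(p)g(m)$ for $p\nmid m$. Uniformly in $g$, this gives
$$|\mathbb E_{n\le N}g(n)a(n)|\le\frac1{LN}\sum_m\Big|\sum_{j:\,p_jm\le N}g(p_j)a(p_jm)\Big|+O(L^{-1/2})+o(1).$$

Put $1/p_{J+1}=0$. For $N/p_{i+1}<m\le N/p_i$, the inner sum runs over $j\le i$. By hypothesis, its mean square on this range is at most $i+o(1)$, uniformly in $g$. The main term is therefore at most
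$$\frac1L\sum_{i\le J}\sqrt i\Big(\frac1{p_i}-\frac1{p_{i+1}}\Big)+o(1)=\frac1L\sum_{i\le J}\frac{\sqrt i-\sqrt{i-1}}{p_i}+o(1).$$
Since $p_i\ge i$, this is $O(1/L)+o(1)$. Let $N\to\infty$ and then $J\to\infty$. $\square$

### 6.3. Nilsequences

**Lemma 6.3.** *For every $s$-step nilsequence $\phi$ and every $\varepsilon>0$, there is a periodic $R$ with*
$$\limsup_{N\to\infty}\ \sup_{g\in\mathcal M}|\mathbb E_{n\le N}g(n)(\phi(n)-R(n))|\le\varepsilon.$$

*Proof.* Let $R_Q$ be the $Q$-periodic sequence whose value on each residue class modulo $Q$ is the mean of $\phi$ on that class.

Viewed as functions on the profinite integers, the $R_{j!}$ form a bounded martingale, and every $R_Q$ is a conditional expectation of its limit. So there is $Q_0$ such that $|R_Q-R_{Q_0}|$ has mean at most $\varepsilon/3$ whenever $Q_0\mid Q$. Take $R=R_{Q_0}$.

The sequence $\phi-R$ is a nilsequence. Choose $\delta$ from (E3) for this sequence and tolerance $\varepsilon/3$. Then apply (M2), with $s+1$ in place of $s$. The term $g_{\rm un}$ contributes at most $\varepsilon/3$.

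In the term $g_{\rm st}$, replacing $R$ by $R_{QQ_0}$ costs at most $\varepsilon/3+o(1)$. The sequence $\phi-R_{QQ_0}$ has mean zero on every class modulo $Q$. On each such class, $g_{\rm st}$ is 1-bounded and has total variation at most $K$. Partial summation shows that their correlation is $o(1)$, uniformly in $g$. $\square$

## 7. Proofs of the pointwise ergodic theorems

*Proof of Theorem 1.2.* We may assume $|f_i|\le1$.

Suppose first that $g$ is not aperiodic. Since $\mathcal C$ is affine invariant and good, $H_x$ has convergent means for almost every $x$. Its averages against any periodic weight therefore converge. By (M3), the averages (1.2) form a Cauchy sequence.

Now let $g$ be aperiodic, and fix $w$. Expand $|D_x(y,r)|^2$ and split $r$ into reduced residue classes modulo $W$. The average defining $V_x(y)$ then becomes, up to $o(1)$, a finite linear combination of averages
$$\mathbb E_{n\le R/W}H_x\big(m(Wn+b)\big)\overline{H_x\big(m'(Wn+b)\big)}.$$
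These are unweighted averages of $2k$ functions along sequences in $\mathcal C$. So for almost every $x$, the limit $V_x(y)$ exists for all $y$.

By Cauchy–Schwarz and bounded convergence,
$$\int V_x(y)^{1/2}\,d\nu(x)\le\Big(\lim_{R\to\infty}\mathbb E_{r\le R,\ (r,W)=1}\|D_x(y,r)\|_{L^2(X)}^2\Big)^{1/2}\le B_w(y).$$
Lemma 6.1, Tonelli's theorem and the bound $\varphi(W)/W\ll1/\log w$ now give
$$\int\limsup_{N\to\infty}|\mathbb E_{n\le N}g(n)H_x(n)|\,d\nu(x)\ll\frac1{\log w}\int_1^\infty B_w(y)\frac{dy}{y^2}.$$
The left side does not depend on $w$. By Proposition 5.1 it is zero. $\square$

*Proof of Theorem 1.3.* Write $\gamma_i(n)=T^{P_i(n)}$ and assume $|f_i|\le1$. After merging functions and removing factors independent of $n$, we may assume that the $P_i$ and their differences are nonconstant.

Let $p_0$ exceed the absolute values of their leading coefficients $c_i$. For distinct primes $p,q>p_0$, the equation $c_ip^e=c_jq^e$ is impossible when $e\ge1$. Hence the $2k$ polynomials $P_i(pn)$, $P_i(qn)$ also have nonconstant differences.

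Take $s$ from (E1) for $2k$ polynomials of degree at most $\max_i\deg P_i$. Put
$$f_i'=\mathbb E(f_i|\mathcal Z_s),\qquad H'_x(n)=\prod_if_i'(T^{P_i(n)}x).$$

**The uniform part.** By telescoping, $H_x-H_x'$ is a sum of $k$ sequences $K_x$ of the form (1.1), each containing a factor $f_i-f_i'$.

For distinct $p,q>p_0$, the averages of $K_x(pn)\overline{K_x(qn)}$ tend to zero in $L^2(X)$ by (E1). They also converge almost everywhere, because $\mathcal C$ is good. Their pointwise limit is therefore zero. Discarding countably many null sets and applying Lemma 6.2, we obtain
$$\sup_{g\in\mathcal M}|\mathbb E_{n\le N}g(n)(H_x(n)-H'_x(n))|\to0\quad\text{for almost every }x. \tag{7.1}$$

**The structured part.** Choose $f_{i,j}$ as in (E2), with $\|f_i'-f_{i,j}\|_1\le2^{-j}$. By (E3),
$$\phi_{x,j}(n)=\prod_if_{i,j}(T^{P_i(n)}x)$$
is a nilsequence for almost every $x$. By Bourgain's polynomial ergodic theorem [3], the limit
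$$e_j(x)=\sum_i\lim_{N\to\infty}\mathbb E_{n\le N}|f_i'-f_{i,j}|(T^{P_i(n)}x)$$
exists almost everywhere. Since $\int e_j\,d\nu\le k2^{-j}$, we have $e_j(x)\to0$ almost everywhere. Moreover,
$$\limsup_{N\to\infty}\mathbb E_{n\le N}|H'_x(n)-\phi_{x,j}(n)|\le e_j(x).$$

Choose $j$ with $e_j(x)\le\varepsilon/2$, and apply Lemma 6.3 to $\phi_{x,j}$ with tolerance $\varepsilon/2$. Together with (7.1), this proves (1.3).

Finally, if $g$ has convergent means, then $\mathbb E_{n\le N}g(n)R(n)$ converges for every periodic $R$. So (1.3) shows that the averages (1.2) form a Cauchy sequence. $\square$

*Proof of Theorem 1.4.* For bounded $F_1,\dots,F_\ell$, the averages
$$\mathbb E_{n\le N}\prod_{j\le\ell}F_j(T^{jn}x)$$
converge almost everywhere if $T$ is mixing [20, Theorem 1.1], or ergodic and measure-distal [16, Theorem C]. Thus the affine invariant set
$$\mathcal C=\{T^{an+b}:a\ge1,\ b\ge0\}$$
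is good for $X$. Theorem 1.3 then gives the first claim for bounded $f_i$. In the mixing case the factors $\mathcal Z_s$ are trivial, so (7.1) is exactly (1.4).

For general $f_i$, let $f_{i,L}=f_i1_{|f_i|\le L}$ with $L\in\mathbb N$. By Hölder's inequality in $n$ and Birkhoff's theorem,
$$\limsup_{N\to\infty}\mathbb E_{n\le N}\Big|\prod_if_i(T^{a_in}x)-\prod_if_{i,L}(T^{a_in}x)\Big|$$
is at most
$$\sum_i\mathbb E\big(|f_i-f_{i,L}|^{q_i}\big|\mathcal I_i\big)^{1/q_i}\prod_{j\ne i}\mathbb E\big(|f_j|^{q_j}\big|\mathcal I_j\big)^{1/q_j}$$
almost everywhere. Here $\mathcal I_i$ is the $\sigma$-algebra of $T^{a_i}$-invariant sets, and a factor with infinite exponent is read as an $L^\infty$ norm.

This bound does not depend on $g$, and it tends to zero almost everywhere as $L\to\infty$. Since also $\int f_{i,L}\,d\nu\to\int f_i\,d\nu$, both claims follow. $\square$
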